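\documentclass[prl,showpacs,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Om}{\Omega}
\newcommand{\Lap}{\Delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{prop}{Proposition}

\begin{document}

\title{On Bandlimited Interacting Fields, Spectral Geometry and the Infrared Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp cutoff on the spectrum of the Laplacian turns the euclidean path
integral on a bounded region into a finite-dimensional integral. We prove
that, in the interacting theory, the region can then be enlarged to the
whole manifold. For every even convex potential of at most exponential
growth, and at any coupling strength, all correlation functions converge at
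a power-law rate. The limit is independent of the regions and of their
boundary conditions, and it obeys the sampling theorem. The geometric
hypotheses are verified for flat space, for all asymptotically conical
manifolds and for products. Without evenness the statement is false.
\end{abstract}

\pacs{04.60.-m, 04.62.+v, 03.70.+k, 03.67.-a}

\maketitle

Several lines of argument in quantum gravity suggest that a field carries
only finitely many degrees of freedom per unit volume. Kempf proposed to
model this natural ultraviolet (UV) cutoff by bandlimitation \cite{kempf}:
one keeps the modes whose Laplace eigenvalue lies below a fixed value
$\Om^2$. This cutoff is covariant, and sampling theory
\cite{shannon,pesenson} allows one to recover a bandlimited field from its
values on a sufficiently dense lattice. Kempf and Martin \cite{km} observed
that an additional infrared (IR) cutoff, i.e., a restriction to a bounded
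region, makes the euclidean path integral finite dimensional. They showed
that the projectors onto the bandlimited fields converge strongly as the
regions exhaust the manifold, whatever the boundary conditions, see also
\cite{martin}. A continuous functional, evaluated on one fixed square
integrable field, therefore has the correct limit.

Correlation functions, however, are integrals over all fields, and strong
convergence does not control them. The norm of a typical field diverges
with the volume. Moreover, the interaction ties every point to the distant
boundary through the kernel of the sharp cutoff. In $\R^d$ this kernel
oscillates and decays like $|x-y|^{-(d+1)/2}$, so that it is neither
positive nor integrable. Later studies of the cutoff, such as \cite{free},
concern mainly free fields. Infinite volume limits beyond weak coupling are
known for convex or ferromagnetic models with local or absolutely summable
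couplings \cite{fs,strong}. The closest published method that tolerates
slow decay is, to our knowledge, the loop vertex expansion of Magnen and
Rivasseau \cite{mr}, which uses operator norms to treat the quartic
interaction in flat space at small coupling.

In this Letter, we remove the IR cutoff from the interacting path integral
itself. We allow curved space, potentials of any polynomial degree and
arbitrarily strong coupling, and we obtain a rate of convergence.

We begin with the definitions. Let $M$ be a connected, complete, noncompact
Riemannian manifold of dimension $d$, with distance $|x-y|$ and balls
$B_\rho(x)$. Let $P$ be the spectral projector of $-\Lap$ for $[0,\Om^2]$,
where $\Om>0$, and let $B(M,\Om)$ be its range. Fields are real. By an IR
cutoff we mean an open set $K$ with compact closure, together with a
self-adjoint extension $\Lap_K\le0$ of the Laplacian on $C_0^\infty(K)$,
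such that the kernel of the corresponding projector $P_K$ obeys
\be P_K(x,x)\le\kappa \qquad\mbox{for all } x\in K. \label{kappa}\ee
Here, $\kappa$ is an arbitrarily large fixed constant. This is the local
form of a finite density of degrees of freedom. If $M$ has bounded
geometry, it holds for Dirichlet conditions on every region, since
$P_K(x,x)\le e^{\Om^2}e^{\Lap_K}(x,x)\le e^{\Om^2}e^{\Lap}(x,x)$. It also
holds, e.g., for Neumann and periodic conditions on large flat boxes. We
extend functions on $K$ by zero. The range $B(K,\Om)$ of $P_K$ has finite
dimension, and for a mass $m>0$ and a potential $V$ we set
\be
\langle O\rangle_K=\frac{\int_{B(K,\Om)}O[\phi]\,e^{-S_K[\phi]}\,d\phi}
{\int_{B(K,\Om)}e^{-S_K[\phi]}\,d\phi},\qquad
S_K[\phi]=\tfrac12(\phi,H_K\phi)+\int_KV(\phi),\qquad H_K=m^2-\Lap_K .
\label{path}
\ee

The simplest example already shows that strong convergence of $P_K$ is not
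enough. Take $V(\phi)=-J\phi$, and let $K\subset\R^3$ be a ball of radius
$R$ with Dirichlet conditions. Then $\langle\phi\rangle_K=JH_K^{-1}P_K1$.
The radial modes are $e_j(x)=\sin(k_j|x|)/(k_j|x|)$ with $k_j=\pi j/R$, and
$1=2\sum_j(-1)^{j+1}e_j$. With $N=\lfloor\Om R/\pi\rfloor$ we find
\be
\langle\phi(0)\rangle_K=2J\sum_{j=1}^N\frac{(-1)^{j+1}}{m^2+k_j^2}
=\frac{J}{m^2}-\frac{(-1)^NJ}{m^2+\Om^2}+O(R^{-1}).
\label{pinsky}
\ee
For $J\ne0$ this has no limit. It is an instance of the Pinsky phenomenon
\cite{pinsky}: the boundary focuses the modes at the cutoff onto the
center. We will see that the symmetry $\phi\to-\phi$ prevents this.

We therefore assume that $V\in C^3(\R)$ is even and convex, with
$|V''(s)|+|V'''(s)|\le Ce^{C|s|}$. Examples are $\lambda\phi^4$,
$\lambda\phi^6$ and $\lambda\cosh\beta\phi$, for all $\lambda>0$. We assume
that $M$ has bounded geometry, i.e., that its injectivity radius is
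positive and that its curvature and all covariant derivatives thereof are
bounded. We also assume volume doubling,
${\rm vol}\,B_{2\rho}(x)\le C\,{\rm vol}\,B_\rho(x)$, so that
${\rm vol}\,B_\rho(x)\le C\rho^\nu$ for some $\nu\ge1$ and all $\rho\ge1$.
The last assumption belongs to spectral geometry. Let $Q_\delta$ be the
spectral projector of $\sqrt{-\Lap}$ for $[\Om-\delta,\Om+\delta]$. We
require that, for some $0<\alpha\le1/2$,
\be
\|1_{B_\rho(x)}Q_\delta\|\le C(\rho\delta)^\alpha
\qquad\mbox{for all } x\in M,\ \rho\ge1,\ \delta>0. \label{spec}
\ee
This says that a wave of bandwidth $\delta$ at the cutoff cannot
concentrate in a ball much smaller than $1/\delta$. We verify it for a
large class of manifolds in Proposition~\ref{geom}. Our main result is:

\begin{prop}\label{main}
Under these assumptions there are a random field $\phi$ on $M$ and an
exponent $c>0$ such that, for every IR cutoff $K$ which contains the balls
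$B_r(x_1),\dots,B_r(x_k)$, $r\ge1$,
\be
\big|\langle\phi(x_1)\cdots\phi(x_k)\rangle_K-\E\,\phi(x_1)\cdots\phi(x_k)\big|
\le C_k\,r^{-c}.
\ee
The limiting correlation functions are invariant under all isometries of
$M$. If $\{x_n\}$ is a stable sampling set for $B(M,\Om)$, with canonical
reconstruction formula $f(x)=\sum_nf(x_n)s_n(x)$, then
$\phi(x)=\sum_n\phi(x_n)s_n(x)$ in mean square.
\end{prop}

Here and below, constants may depend on $M,\Om,m,V$ and $\kappa$, but not on
$K$ or on the points. We will in fact compare the fields themselves. To
this end, we use stochastic quantization \cite{pw} and, as in \cite{fs}, we
drive all systems by the same noise. Let $W$ be a two-sided cylindrical
Wiener process on $L^2(M)$. The Hessian of $S_K$ is at least $m^2$, so that
the finite-dimensional Langevin equation
\be
d\phi_K=-\big(H_K\phi_K+P_KV'(\phi_K)\big)\,dt+\sqrt2\,P_K\,dW \label{lang}
\ee
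has a unique stationary solution. It is a function of the past noise, and
its law at each time is (\ref{path}). Fields without a time argument are
taken at $t=0$.

\begin{prop}\label{couple}
If two IR cutoffs $K,K'$ contain $B_r(o)$, $r\ge1$, then
$\E|\phi_K(o)-\phi_{K'}(o)|^2\le Cr^{-2c}$.
\end{prop}

The proof rests on the fact that $\phi_K$ is odd in $W$. An odd field has
mean zero and is therefore controlled by its derivative with respect to the
noise. In that derivative only the square of the cutoff kernel appears, and
the square is integrable. Related uses of parity occur in \cite{parity}.
At strong coupling the resulting estimate contains no small parameter. We
overcome this with a covariant version of the derivative, for which
convexity gives an $L^2$ inequality that can be upgraded to a uniform one.

Let us first collect the standard tools. Bounded geometry gives, uniformly
in $x$ and with $\theta=2/(d+2)$,
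\be
\|u\|_{C^1(B_1(x))}\le C\sum_{k=0}^d\|\Lap^ku\|_{L^2(B_2(x))},\qquad
|u(x)|\le C\|u\|_{L^2(B_1(x))}^{\theta}\|u\|_{C^1(B_1(x))}^{1-\theta}.
\label{ell}
\ee
Let $D$ be the Malliavin derivative, whose directions form the space
$\cH=L^2(\R\times M)$. For a field $u$, we view $Du(t)$ both as an operator
from $\cH$ to $L^2(M)$, with norm $\|Du\|$, and as an $\cH$-valued function
$Du(t,x)$. The derivative obeys the chain rule for Lipschitz maps, and $DX$
vanishes almost surely on the event $X=0$ \cite{nualart}. The
Maurey--Pisier inequality \cite{pisier} states that, for a Malliavin
differentiable $X$ with values in a Hilbert space and a continuous convex
function $\Phi$,
\be \E\,\Phi(X-\E X)\le\E\,\Phi\big(\tfrac\pi2\,DX\cdot W'\big). \label{mp}\ee
Here, $DX\cdot W'=\sum_kg_k\,DX\,e_k$, where $\{e_k\}$ is an orthonormal
basis of $\cH$ and the $g_k$ are standard Gaussians, independent of each
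other and of $W$.

The linearization of (\ref{lang}) contracts at rate $m^2$, so that
$\|D\phi_K\|\le1/m$. By (\ref{kappa}) we then have
$\|D\Lap^k\phi_K(x)\|_\cH\le\Om^{2k}\sqrt\kappa/m$. Since $\phi_K$ is odd,
(\ref{mp}) and (\ref{ell}) give, for all $p\ge2$,
\be
\big(\E|\phi_K(x)|^p\big)^{1/p}\le C\sqrt p\quad(x\in M),\qquad
\big(\E\|\phi_K\|^p_{C^1(B_1(x))}\big)^{1/p}\le C\sqrt p\quad(B_2(x)\subset K).
\label{mom}
\ee

Our first step concerns only the Laplacian. Part (c) supplies a rate for
the convergence found in \cite{km}, and in flat space part (a) goes back to
Hirschman \cite{hirschman}.

\begin{prop}\label{free}
Let $F$ be an even function which vanishes outside $[-\Om,\Om]$ and obeys
$|F|+|F'|\le1$ on that interval. Write $\mathsf F=F(\sqrt{-\Lap})$ and
$\mathsf F_K=F(\sqrt{-\Lap_K})$. Uniformly in $x\in M$ and $\ell,r\ge1$:

(a) $\|w^\sigma\mathsf Fw^{-\sigma}\|\le C$ for $w=\ell+|\cdot-x|$ and
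$|{\rm Re}\,\sigma|\le\alpha/2$;

(b) $\|(1+|\cdot-x|)^{\alpha/2}\,\mathsf F(x,\cdot)\|\le C$;

(c) $\|\mathsf F_K(x,\cdot)-\mathsf F(x,\cdot)\|\le Cr^{-\alpha\theta}$ if
$B_{r+2}(x)\subset K$.
\end{prop}

We use the finite propagation speed method of \cite{cgt}. Choose even
functions $\eta,g$ with Fourier transforms supported in $[-1,1]$, such that
$\eta$ is a Schwartz function of integral one and $g(\lambda)$ is
comparable to $(1+\lambda^2)^{-1}$. Put $F_r=F*r\eta(r\,\cdot)$ and
$g_r(\lambda)=g(r(\lambda-\Om))+g(r(\lambda+\Om))$. Since $F$ is Lipschitz
apart from its two jumps, $|F-F_r|^2\le C(r^{-2}+g_r)$. For a unit vector
$f\in C_0^\infty(B_\rho(x))$, $\rho\ge1$, condition (\ref{spec}) gives
\be
\|(F-F_r)(\sqrt{-\Lap})f\|^2\le Cr^{-2}+C\big(f,g_r(\sqrt{-\Lap})f\big)
\le Cr^{-2}+C\sum_{k\ge0}4^{-k}\|Q_{2^k/r}f\|^2\le C(\rho/r)^{2\alpha}.
\label{tail}
\ee
Let $A_j=\{2^j\ell\le w<2^{j+1}\ell\}$. For $k\ge j+2$ the sets $A_j$ and
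$A_k$ are further apart than $r=2^{k-2}\ell$, which is a bound on the range
of $F_r(\sqrt{-\Lap})$. Hence (\ref{tail}) and symmetry yield
$\|1_{A_k}\mathsf F1_{A_j}\|\le C2^{-\alpha|k-j|}$, and Schur's test gives
(a). By (\ref{ell}) and (a), applied to the functions $\lambda^{2k}F$, we
have $|\mathsf Ff(x)|\le C\|(1+|\cdot-x|)^{-\alpha/2}f\|$, which is (b).

For (c), let $f\in C_0^\infty(B_1(x))$. The wave $\cos(t\sqrt{-\Lap})f$
remains in $C_0^\infty(K)$ for $|t|\le r$. It therefore equals
$\cos(t\sqrt{-\Lap_K})f$, whichever extension was chosen. Thus $F_r$ and
$g_r$ act on $f$ in the same way for both Laplacians, and (\ref{tail}) also
holds for $\Lap_K$. Taking adjoints, we get
$\|1_{B_1(x)}(\mathsf F_K-\mathsf F)\|\le Cr^{-\alpha}$. The two estimates
(\ref{ell}), applied to $u=(\mathsf F_K-\mathsf F)f$ with any $f\in L^2(M)$,
now give (c). This proves Proposition~\ref{free}.

We turn to the setting of Proposition~\ref{couple}. By (\ref{mom}) we may
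assume that $r$ is large. Set $R=r^{\alpha\theta/\nu}$. Divide $M$ into the
Voronoi cells $U_i$ of a maximal $1$-separated set of points $i$. Let $I$
be the set of centers of the cells that meet $B_R(o)$, and let $U$ be the
union of these cells, so that $|I|\le CR^\nu$. Put
\be A=(\log R)^{2/3},\qquad L=\exp\big((\log R)^{3/4}\big).\ee
We write $\Lambda$ for any constant bounded by $CL^C$, which is $R^{o(1)}$,
and we call a quantity negligible if it is $O(R^{-N})$ for every $N$. On
$[-A,A]$ both $V''$ and $|V'''|$ are at most $L$. By (\ref{mom}), the
probability that $|\phi_K|$ or $|\phi_{K'}|$ exceeds $A$ somewhere on $U$
is negligible.

The difference $b=\phi_K-\phi_{K'}$ feels the interaction through
\be
\xi=V'(\phi_K)-V'(\phi_{K'})=\bar a\,b,\qquad
\bar a=\int_0^1V''(\phi_{K'}+\tau b)\,d\tau .
\ee
Define $\tilde a$ like $\bar a$, but with the argument of $V''$ clipped to
$[-A,A]$, and set $\tilde a=0$ outside $U$. Then $0\le\tilde a\le L$ and
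$\|D\tilde a\|\le L/m$. By (\ref{mom}), $\E\,\tilde a(x)\le C_0$ with $C_0$
independent of $R$.

We need to know that propagation through this random medium remains
localized, with an exponent that does not deteriorate as $L$ grows. For
$0<\gamma\le\alpha/4$ and $i\in I$, let
\be
\ell=L^{2/\gamma},\qquad w_i=(\ell+|\cdot-i|)^\gamma,\qquad
Y_i=w_i^{-1}Pw_i-w_iPw_i^{-1}.
\ee
The operator in Proposition~\ref{free}(a) is analytic in $\sigma$, so that
Cauchy's estimate gives $\|Y_i\|\le C\gamma$. We now fix $\gamma$,
independently of $R$, so small that $\|Y_i\|\le1$ and
$C_0\|Y_i\|^2\le m^2/2$. The triangle inequality gives
$|Y_i(z,y)|\le2(|z-y|/\ell)^\gamma|P(z,y)|$. By Proposition~\ref{free}(b),
therefore, $\|Y_i(z,\cdot)\|\le CL^{-2}$ for all $z$. Consider the closed
convex set
\be
\cC=\{a\in L^2(U):\ 0\le a\le L,\ \ Y_i^*aY_i\le m^2\ \mbox{for all } i\in I\}.
\ee

\begin{prop}\label{medium}
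(a) The probability that $\tilde a\notin\cC$ is negligible.

(b) Let $a(t)$ be a continuous path in $\cC$, let $H=m^2-\Lap$, and let
$\Psi(t,s)$ solve $\partial_t\Psi=-(H+Pa(t))\Psi$ with $\Psi(s,s)=P$. Then
$N_{ik}=\sup_{x\in U_i,y\in U_k}|\Psi(t,s)(x,y)|^2$ obeys, for $t\ge s$ and
$i\in I$,
\be
\sum_{k\in I}(N_{ik}+N_{ki})(1+|i-k|)^{2\gamma}\le\Lambda e^{-m^2(t-s)}.
\label{schur}
\ee
\end{prop}

To prove (a), fix $i$ and drop it from the notation. Since
$Y^*(\E\tilde a)Y\le m^2/2$, it suffices to bound the fluctuation
$X=Y^*(\tilde a-\E\tilde a)Y$. We have $DX\cdot W'=\sum_kg_kX_k$ with
$X_k=Y^*(D\tilde a\,e_k)Y$. For $f\in L^2(M)$ and an orthonormal basis
$\{f_l\}$,
\be
\sum_k\|X_kf\|^2=\sum_{k,l}\big((Yf)(Yf_l),D\tilde a\,e_k\big)^2
\le\frac{L^2}{m^2}\int_U|Yf(z)|^2\,\|Y(z,\cdot)\|^2\,dz .
\ee
Thus $\sum_kX_k^2\le CL^{-2}Y^*1_UY$, where $Y^*1_UY$ has norm at most one
and trace at most $CR^\nu$. The noncommutative Khintchine inequality
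\cite{nck} states that
$\E\,{\rm tr}(\sum_kg_kX_k)^p\le p^{p/2}\,{\rm tr}(\sum_kX_k^2)^{p/2}$ for
fixed self-adjoint $X_k$ and even $p$. Applying it for given $W$ and using
(\ref{mp}), we obtain $\E\|X\|^p\le CR^\nu(C\sqrt p/L)^p$. For $p$ close to
$\log R$, Markov's inequality shows that $\|X\|>m^2/2$ has negligible
probability. A union bound over $I$ gives (a).

To prove (b), let $f=Pf$ solve $\dot f=-Hf-Paf$ with $wf\in L^2$
initially. This persists, because $P$ and $HP$ are bounded on the weighted
space. Integration by parts gives
$(w^2f,-\Lap f)=\|\nabla(wf)\|^2-\|f\nabla w\|^2\ge-\ell^{-2}\|wf\|^2$.
Since $Pw^2f=w^2f+wYwf$, we also have
\be
(w^2f,Paf)=\|\sqrt a\,wf\|^2+(\sqrt a\,Ywf,\sqrt a\,wf)
\ge-\tfrac14\|\sqrt a\,Ywf\|^2\ge-\tfrac14m^2\|wf\|^2 .
\ee
For large $R$, therefore, $\|wf\|$ decays at least at the rate $m^2/2$.
The adjoint of $\Psi$ solves the same equation with time reversed. Hence
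$w_i\Psi w_i^{-1}$ and $w_i\Psi^*w_i^{-1}$ have norm at most
$Ce^{-m^2(t-s)/2}$. Applying (\ref{ell}) in both variables and summing over
$k$, we find
\be
\sum_kN_{ik}(1+|i-k|)^{2\gamma}\le C\sum_{j,l=0}^d\int_{B_2(i)}
\big\|w_i\,\Lap^lP\,\Psi^*\,(\Lap^jP)(x,\cdot)\big\|^2dx
\le C\ell^{2\gamma}e^{-m^2(t-s)},
\ee
by parts (a) and (b) of Proposition~\ref{free}. The sum of the $N_{ki}$ is
bounded in the same way. This proves Proposition~\ref{medium}.

From now on, let $a(t)$ be the point of $\cC$ that is nearest to
$\tilde a(t)$ in $L^2(U)$. Projection onto a closed convex set is
$1$-Lipschitz, so it does not increase the norm of any directional
derivative. Thus $a$ is stationary, even in $W$, and $\|Da\|\le L/m$. The
bound (\ref{schur}) holds for every realization, and at a given time
$a=\bar a$ on $U$ except with negligible probability. With
$\Gamma(s)=e^{-sH}P$, define operators on stationary fields by
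\be
Tf(t)=\int_0^\infty\Gamma(s)f(t-s)\,ds,\qquad
Gf(t)=\int_0^\infty\Psi(t,t-s)f(t-s)\,ds .
\ee
Both integrands contain operators of norm at most $e^{-m^2s}$. Duhamel's
formula reads $G=T-TaG=T-GaT$, so that $(1+Ta)^{-1}=1-Ga$. We now introduce
the covariant derivative
\be
\cD u=Du+G(u\,Da),\qquad\mbox{which obeys}\qquad
D\big((1+Ta)u\big)=(1+Ta)\,\cD u . \label{cov}
\ee
For a scalar or $\cH$-valued field $u$, let $|u|_q$ be the $\ell^q(I)$ norm
of the numbers $\|u\|_{L^2(U_i)}$. Note that $|Du|_2$ is the
Hilbert--Schmidt norm of $1_UDu$. We call $u$ admissible if it is the
product of $b$ with a bounded deterministic function supported in $U$.
Admissible fields are stationary and odd. The central estimate is:

\begin{prop}\label{poinc}
Every admissible field obeys $\E|u|_\infty\le\Lambda\,\E|\cD u|_\infty$.
\end{prop}

We raise the exponent from $2$ to $\infty$ in finitely many steps. This
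idea comes from the theory of matrices with off-diagonal decay
\cite{shinsun}. To apply it to random fields, we prove a vector-valued
statement. Consider families $(u_n)$ of at most $R^{C}$ admissible fields,
and norms $\Phi$ that increase with the absolute values of the coordinates.
We claim that
\be
\E\,\Phi\big((|u_n|_q)_n\big)\le\Lambda\,\E\,\Phi\big((|\cD u_n|_q)_n\big),
\label{star}
\ee
where $\Lambda$ may depend on the exponent in $R^C$, but not otherwise on
the family or on $\Phi$.

First let $q=2$. The operators $1+Ta$ and $1-Ga$ map fields on $U$ to
fields on $U$ by restriction, because $a$ is supported there. By the
triangle inequality and stationarity, each increases
$\E\,\Phi((|\cdot|_2)_n)$ by at most the factor $1+L/m^2$. The fields
$h_n=(1+Ta)u_n$ are odd and so have mean zero. For given $W$, the ratio
$|Dh_n\cdot W'|_2/|Dh_n|_2$ is the norm of a Gaussian vector of unit mean
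square, so that its maximum over $n$ has expectation at most
$C\sqrt{\log R}$. Using (\ref{mp}) and then (\ref{cov}), we obtain
\be
\E\,\Phi(|u_n|_2)\le\Lambda\,\E\,\Phi(|h_n|_2)
\le\Lambda\,\E\,\Phi(|Dh_n|_2)\le\Lambda\,\E\,\Phi(|\cD u_n|_2).
\ee

Now suppose that (\ref{star}) holds for some $q\ge2$, and let
$q<q'\le\infty$ with $\nu(1/q-1/q')\le\gamma/2$. For $\rho\ge1$, let $j$
range over a maximal $\rho$-separated subset of $I$. Let $\chi_j$ take the
value $\min\{1,(2-|i-j|/\rho)_+\}$ on the cell $U_i$, $i\in I$, and let
$1_j$ be the indicator of $I\cap B_{2\rho}(j)$. These sets have at most
$C\rho^\nu$ elements and, by doubling, bounded overlap. Every cell has some
$\chi_j$ equal to one. H\"older's inequality therefore gives
\be
|u|_{q'}\le\big\|(|\chi_ju|_q)_j\big\|_{\ell^{q'}}\le C\rho^{\gamma/2}|u|_{q'}.
\label{equiv}
\ee
The definition of $\cD$ gives $\cD(\chi_ju)=\chi_j\cD u+[G,\chi_j](u\,Da)$.
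Consider the integrand of the last term at time lag $s$, and put
$f_k=\|u(-s)\|^2_{L^2(U_k)}$. Since $\|Da\|\le L/m$, the squared norm of
this integrand on $U_i$ is at most
\be
\Lambda\sum_kN_{ik}|\chi_j(i)-\chi_j(k)|^2f_k
\le\Lambda\,(1_j\,\mathsf nf+\mathsf n\,1_jf)_i,\qquad
\mathsf n_{ik}=N_{ik}\min\{1,|i-k|/\rho\}^2 .
\ee
By (\ref{schur}), all row and column sums of $\mathsf n$ are at most
$\Lambda\rho^{-2\gamma}e^{-m^2s}$. The same number bounds $\mathsf n$ on
$\ell^{q/2}$ and on $\ell^{q'/2}$. For $1_j\mathsf nf$ we first use
H\"older's inequality and bounded overlap, as in (\ref{equiv}), and then
this bound. For $\mathsf n1_jf$ we use them in the opposite order. The
result is
\be
\big\|\big(|[G,\chi_j](u\,Da)|_q\big)_j\big\|_{\ell^{q'}}
\le\Lambda\rho^{-\gamma/2}\int_0^\infty e^{-m^2s/2}\,|u(-s)|_{q'}\,ds .
\label{comm}
\ee
Apply (\ref{star}) at exponent $q$ to the family $(\chi_ju_n)_{j,n}$, with
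the norm that takes $\ell^{q'}$ in $j$ and then $\Phi$ in $n$. By
(\ref{equiv}), (\ref{comm}) and stationarity,
\be
\E\,\Phi(|u_n|_{q'})\le\Lambda\rho^{\gamma/2}\,\E\,\Phi(|\cD u_n|_{q'})
+\Lambda\rho^{-\gamma/2}\,\E\,\Phi(|u_n|_{q'}),
\ee
with $\Lambda$ independent of $\rho$. The last term is finite, and it is
absorbed if we choose $\rho=(2\Lambda)^{2/\gamma}$. This $\rho$ is again
bounded by a power of $L$, so (\ref{star}) holds for $q'$. We reach
$q=\infty$ after at most $\lceil\nu/\gamma\rceil$ steps, a number
independent of $R$. This proves Proposition~\ref{poinc}.

We can now prove Proposition~\ref{couple}. Let
$\Gamma_K(s)=e^{-sH_K}P_K$, and let $T_K$ be defined from it like $T$. Then
(\ref{lang}) becomes $\phi_K=Z_K-T_KV'(\phi_K)$, where
$Z_K(t)=\sqrt2\int_{-\infty}^t\Gamma_K(t-s)\,dW(s)$. Subtracting the
equation for $K'$ gives
\be
b+T\xi=e,\qquad e=Z_K-Z_{K'}-(T_K-T)V'(\phi_K)+(T_{K'}-T)V'(\phi_{K'}).
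\ee
Let $0\le\chi\le1$ be $(2/R)$-Lipschitz, equal to one on $B_{R/2}(o)$ and
zero outside $B_R(o)$. Then $\psi=\chi b$ is admissible, and by (\ref{cov})
\be
(1+Ta)\psi=h=\chi e+T\big((a-\bar a)\psi\big)+[T,\chi]\xi,\qquad
\cD\psi=(1-Ga)\,Dh . \label{source}
\ee
We bound the contributions of the three terms of $h$ to
$\E|\cD\psi|_\infty$. For any term we may use $|\cdot|_\infty\le|\cdot|_2$,
and then $1-Ga$ costs only a factor $\Lambda$.

The first term carries the boundary conditions. For $x\in U$,
Proposition~\ref{free}(c) gives
$\|(\Gamma_K-\Gamma)(s)(x,\cdot)\|\le Ce^{-m^2s/2}r^{-\alpha\theta}$, and
likewise for $K'$. These kernels are deterministic. Further,
$DV'(\phi_K)=V''(\phi_K)D\phi_K$ with $\|D\phi_K\|\le1/m$, and
$\E V''(\phi_K(y))^2\le C$ for all $y\in M$ by (\ref{mom}). Hence
$\E|De|_2\le CR^{\nu/2}r^{-\alpha\theta}=CR^{-\nu/2}$.

For the second term, $D((a-\bar a)\psi)$ vanishes at each time outside an
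event of negligible probability. By (\ref{mom}) and the growth condition on
$V$, the second moment of $|D((a-\bar a)\psi)|_2$ is at most a power of
$R$. By the Cauchy--Schwarz inequality this contribution is negligible.

For the third term, let $\Xi$ be obtained from
$D\xi=V''(\phi_K)D\phi_K-V''(\phi_{K'})D\phi_{K'}$ by replacing $V''$ with
$\min\{V'',L\}$. The error $\E|[T,\chi](D\xi-\Xi)|_2$ is negligible,
because $\E(V''(\phi_K(y))-L)_+^2$ is negligible uniformly in $y$ and
$1_U[\Gamma(s),\chi]$ has Hilbert--Schmidt norm at most
$CR^{\nu/2}e^{-m^2s}$. Put $\Theta=[T,\chi]\Xi$. We have $\|\Xi\|\le2L/m$
and $|\chi(x)-\chi(y)|\le(2|x-y|/R)^\gamma$. Therefore
Proposition~\ref{free}(b) gives, for every realization and all $t,x$,
\be \|\Theta(t)\|\le\Lambda,\qquad\|\Theta(t,x)\|_\cH\le\Lambda R^{-\gamma}.\ee
It remains to bound $Ga\Theta(0,x)=\int_0^\infty\Theta(-s)^*v_s\,ds$ for
$x\in U$, where $v_s=a(-s)\Psi(0,-s)(x,\cdot)$. By (\ref{schur}),
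$\|(1+|\cdot-x|)^\gamma v_s\|\le\Lambda e^{-m^2s/2}$. We split $v_s$ at the
distance $\rho=R^{\gamma/\nu}$ from $x$. For the near part we use its $L^1$
norm and the pointwise bound on $\Theta$, and for the far part its $L^2$
norm and the operator bound:
\be
\|\Theta(-s)^*v_s\|_\cH\le\Lambda e^{-m^2s/2}
\big(\rho^{\nu/2}R^{-\gamma}+\rho^{-\gamma}\big)
\le\Lambda e^{-m^2s/2}R^{-\gamma^2/\nu}.
\ee

Altogether, $\E|\cD\psi|_\infty\le\Lambda R^{-\gamma^2/\nu}$, and
Proposition~\ref{poinc} gives the same bound for $\E|\psi|_\infty$. Since
$\Lambda=R^{o(1)}$ and $R$ is a power of $r$, we conclude that
$\E\|b\|_{L^2(B_1(o))}\le Cr^{-c_1}$ for some $c_1>0$. Finally,
(\ref{ell}), (\ref{mom}) and H\"older's inequality give
\be
\E|b(o)|^2\le C\,\E\big[\|b\|_{L^2(B_1(o))}^\theta\|b\|_{C^1(B_1(o))}^{2-\theta}\big]
\le Cr^{-c_1\theta},
\ee
which proves Proposition~\ref{couple}.

Proposition~\ref{main} now follows quickly. Along any exhaustion,
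$\phi_K(x)$ is a Cauchy sequence in mean square, and all exhaustions have
the same limit $\phi(x)$. Replacing the factors of a correlation function
one at a time, and using (\ref{mom}), gives the rate $r^{-c}$. An isometry
maps one Dirichlet exhaustion to another, which gives the invariance. For
any finite linear combination, (\ref{mp}) and $\|D\phi_K\|\le1/m$ yield
$\E(\sum_jc_j\phi_K(y_j))^2\le C\|\sum_jc_jP_K(y_j,\cdot)\|^2$. By
Proposition~\ref{free}(c) this passes to the limit:
\be
\E\Big(\sum_jc_j\phi(y_j)\Big)^2\le C\Big\|\sum_jc_jP(y_j,\cdot)\Big\|^2 .
\label{cova}
\ee
A stable sampling set is one for which the vectors $P(x_n,\cdot)$ form a
frame of $B(M,\Om)$. If $\{s_n\}$ is the canonical dual frame, then
$P(x,\cdot)=\sum_ns_n(x)P(x_n,\cdot)$ in $L^2(M)$. Applying (\ref{cova}) to
the difference between $P(x,\cdot)$ and the partial sums gives the sampling
formula for $\phi$, and the proof is complete.

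Let us now show that the geometric assumptions hold on many curved spaces.
Call $M$ asymptotically conical if, outside a compact set, it is of the
form $(1,\infty)\times\Sigma$ with $\Sigma$ closed and possibly
disconnected, and if its metric differs from a cone metric
$d\varrho^2+\varrho^2g_\Sigma$ by a tensor whose $k$-th covariant
derivative is $O(\varrho^{-\epsilon-k})$, for some $\epsilon>0$ and all
$k\ge0$. This includes $\R^d$ and the asymptotically flat and
asymptotically locally euclidean spaces. The curvature and topology of the
interior, and the number of ends, are arbitrary.

\begin{prop}\label{geom}
The assumptions on $M$ hold, with $\alpha=1/4$ and for every $\Om>0$, if
$M$ is asymptotically conical or a product of two such manifolds. They also
hold for the product of an asymptotically conical manifold with a closed
manifold whose Laplace spectrum does not contain $\Om^2$.
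\end{prop}

Bounded geometry and doubling are clear, and we may assume that
$\rho\delta$ is small. Let $M$ be asymptotically conical, and extend
$\varrho\ge1$ to the interior. Ito and Skibsted (\cite{is}, Theorem 1.7)
prove the Agmon--H\"ormander resolvent bound, which implies that
$\|1_{\varrho\le t}(-\Lap-z)^{-1}1_{\varrho\le t}\|\le Ct$ for $t\ge1$,
$0<|{\rm Im}\,z|<1$ and ${\rm Re}\,z$ in a compact subset of $(0,\infty)$.
Let $u=Q_\delta u$ be a unit vector. Stone's formula, applied to $u$ and
$\Lap u$, and an interior elliptic estimate give
\be \int_{\varrho\le t}\big(u^2+|\nabla u|^2\big)\le Ct\delta. \label{ah}\ee
This settles the balls $B_\rho(x)$ whose radius is at least a small fixed
fraction of $t=\varrho(x)$.

For the other balls we use a Morawetz multiplier \cite{morawetz}. On a ball
around $x$ of radius proportional to $t$ there are coordinates $y$,
centered at $x$, in which the metric is euclidean at $y=0$ and has $k$-th
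derivatives $O(t^{-k})$. Let $v=\zeta(y/t)\,y/(\rho^2+|y|^2)^{1/2}$, where
$\zeta\ge0$ is a cutoff to this ball that equals one near its center.
Integration by parts gives
\be
\int\nabla v(\nabla u,\nabla u)+\tfrac12\int u\,\nabla({\rm div}\,v)\cdot\nabla u
=\big(v\cdot\nabla u+\tfrac12u\,{\rm div}\,v,\ (-\Lap-\Om^2)u\big)=O(\delta).
\ee
As a quadratic form, $\nabla v\ge\zeta\rho^2(\rho^2+|y|^2)^{-3/2}-C/t$ on
the support of $v$, and the term $C/t$ contributes $O(\delta)$ by
(\ref{ah}). Moreover, $|\nabla{\rm div}\,v|\le C\rho^{-2}$. Hence
$\int_{B_{2\rho}(x)}|\nabla u|^2\le C(\rho\delta+\rho^{-1})$. Testing the
bound $\|(-\Lap-\Om^2)u\|\le C\delta$ against $u$ times a cutoff at scale
$\rho$ gives the same estimate for $\int_{B_\rho(x)}u^2$. Replacing $\rho$
with $\max\{\rho,\delta^{-1/2}\}$, we obtain
$\int_{B_\rho(x)}u^2\le C(\rho\delta)^{1/2}$. This is (\ref{spec}), locally
uniformly in $\Om>0$.

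On a product, let $\lambda_1,\lambda_2$ be the frequencies in the two
factors. If both factors are asymptotically conical, split $Q_\delta$
according to which frequency is larger. On the part where
$\lambda_1\ge\lambda_2$, each fixed $\lambda_2$ confines $\lambda_1$ to an
interval of length $O(\delta)$ in a fixed compact subset of $(0,\infty)$.
The bound for the first factor then applies fiber by fiber, and the other
part is symmetric. If the second factor is closed, the same confinement
holds on all of $Q_\delta$, since $\Om^2$ is not one of its eigenvalues.
This proves Proposition~\ref{geom}.

Let us finally recall where the assumptions entered. Evenness cannot be
dropped, by (\ref{pinsky}). Convexity gave the $L^2$ estimate, and so we
say nothing about double wells. Polynomial volume growth was needed to pass
from $L^2$ to uniform bounds. The convergence of projectors in \cite{km}
requires no such restriction, and whether Proposition~\ref{main} extends to
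hyperbolic space remains open here. Our exponent $c$ is small and depends
on the coupling, and we have not tried to optimize it. Lorentzian signature
is not covered, although Proposition~\ref{geom} includes Wick-rotated
ultrastatic spacetimes with asymptotically conical space.

Within this range, the sampling theoretic UV cutoff defines a unique
interacting theory on the infinite manifold. The theory keeps all
isometries, and it is determined by its field values on any stable sampling
set, through the same reconstruction kernel as the free theory. Its
correlation functions are approximated by finitely many ordinary
integrations, with an error that falls off as a power of the distance to
the boundary.

\end{document}
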